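\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title[Weakly competing communities with free boundaries]{Spreading speeds in weakly competing communities with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffusive Lotka--Volterra system for any number of weakly competing species, some native and some invading through Stefan free boundaries. In general it has no comparison principle. For small competition coefficients we prove that the free boundaries obey an autonomous ordinary differential equation, up to an exponentially small error. It follows that a single invader has a unique spreading speed, however many natives it meets, and that two invaders always have spreading speeds. With three invaders and one further species, spreading speeds fail to exist for open sets of parameters and initial data, even under arbitrarily weak competition. Finally, smallness cannot be replaced by the usual weak competition condition: one invader facing two natives can spread at two different rates.
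\end{abstract}
\maketitle

\section{Introduction}

The free boundary problem
\begin{equation}\label{two}
\begin{cases}
u_t=u_{xx}+u(1-u-kv),&0<x<g(t),\\
v_t=dv_{xx}+rv(1-v-hu),&0<x<\infty,\\
u_x(0,t)=v_x(0,t)=0,\quad u=0\ \text{ for }x\ge g(t),\\
g'(t)=-\gamma u_x(g(t),t)
\end{cases}
\end{equation}
was proposed by Du and Lin \cite{DL14} for an invader $u$ entering the territory of a native competitor $v$. The central question is whether a successful invasion has a precise speed. Du, Wang and Zhou \cite{DWZ} showed that it does when $k<1<h$. Wang, Nie and Du \cite{WND} treated weak competition, $h,k<1$. They proved that $g(t)/t$ tends to the speed of a unique semi-wave whenever $g(t)\to\infty$, and they pointed out that the existence of a precise speed was open for the other competition models with free boundaries.

Both proofs use the fact that \eqref{two} preserves an order. This generally fails once a third species is present. In this paper we ask whether precise speeds survive in a community of $N$ species, of which the first $n\ge1$ are \emph{invaders} and the others are \emph{natives}:
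\begin{equation}\label{P}
\begin{cases}
\partial_tu_i=d_i\partial_{xx}u_i+r_iu_i\Big(1-u_i-\sum_{j}a_{ij}u_j\Big),&0<x<g_i(t),\ \ i\le N,\\
\partial_xu_i(0,t)=0,&i\le N,\\
u_i=0\ \text{ for }x\ge g_i(t),\quad g_i'(t)=-\gamma_i\partial_xu_i(g_i(t),t),&i\le n.
\end{cases}
\end{equation}
Here $g_i\equiv\infty$ for $i>n$, the constants $d_i,r_i,\gamma_i$ are positive, $a_{ij}\ge0$ and $a_{ii}=0$. The initial functions $u_{i,0}$ are bounded in $C^2$ and satisfy $u_{i,0}'(0)=0$. For an invader, $u_{i,0}>0$ on $[0,g_i(0))$ and $u_{i,0}(g_i(0))=0$. For a native, $\inf u_{i,0}>0$. The standard existence proof (\cite[Section 2]{DL14}, \cite[Section 3]{DW18}) does not depend on the number of species. It gives a unique global solution, which is bounded and has $g_i'>0$ for $t>0$. We say that invader $i$ \emph{spreads} if $g_i(t)\to\infty$.

We use maximum norms for vectors, and write $g=(g_1,\dots,g_n)$ and $\mathbf 1=(1,\dots,1)$. \textbf{Weak competition} means
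\[
|a|:=\max_i\sum_ja_{ij}<1,
\]
which for \eqref{two} is the condition $h,k<1$. The kinetic system then has a unique positive equilibrium $u^*=\mathbf 1-au^*$, which attracts all its positive solutions. A lone invader with parameters $(d,r,\gamma)$ spreads at the speed $c$ of the semi-wave problem
\begin{equation}\label{sw}
d\phi''-c\phi'+r\phi(1-\phi)=0,\ \ \phi>0\ \text{ in }(0,\infty),\quad \phi(0)=0,\ \ \phi(\infty)=1,\ \ \gamma\phi'(0)=c;
\end{equation}
see \cite{DL10,BDK,DMZ}. We denote the solution for invader $i$ by $(c_i,\phi_i)$.

Our first theorem reduces \eqref{P} to a law of motion for the fronts.

\begin{theo}\label{T1}
For each $\Lambda\ge1$ there are $\ep_0,\delta,C_0>0$, independent of $n$ and $N$, with the following property. Let all $d_i,r_i,\gamma_i$ lie in $[\Lambda^{-1},\Lambda]$, and let $|a|\le\ep_0$. Then there are Lipschitz maps $V:\R^n\to\R^n$ and $\cU:\R^n\to L^\infty(\R)^N$, with
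\[
V(\xi+s\mathbf 1)=V(\xi),\qquad \cU(\xi+s\mathbf 1)(x)=\cU(\xi)(x-s),\qquad |V_i-c_i|\le C_0|a|,
\]
such that for every solution of \eqref{P} in which all invaders spread, there are a solution of $\xi'=V(\xi)$ and a constant $C$ satisfying
\begin{equation}\label{track}
|g(t)-\xi(t)|+|g'(t)-\xi'(t)|+\|u(\cdot,t)-\cU(\xi(t))\|_{L^\infty(0,\infty)}\le Ce^{-\delta t},\qquad t\ge1.
\end{equation}
If only some invaders spread, the estimates for $g$ and $g'$ hold for these, with the field $V$ of the community from which the other invaders have been deleted.
\end{theo}

This gives precise speeds in three situations.

\begin{theo}\label{T2}
Under the assumptions of Theorem \ref{T1}, the following hold.
\begin{itemize}
\item[(i)] If $n=1$, there is a semi-wave $\Phi(c^0t-x)$ of the whole community such that every spreading solution satisfies, for some $x_0\in\R$,
\[
|g_1(t)-c^0t-x_0|+\sup_{x\ge0}|u(x,t)-\Phi(c^0t+x_0-x)|=O(e^{-\delta t}).
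\]
\item[(ii)] If $n=2$, the limits $\lim_{t\to\infty}g_i(t)/t$ exist for every solution.
\item[(iii)] The same is true for any $n$ if $|c_i-c_j|>2C_0|a|$ whenever $i\ne j$.
\end{itemize}
\end{theo}

Part (ii) does not extend to three invaders, however weak the competition. For $K\ge2$, consider initial functions with
\begin{equation}\label{DK}
u_{i,0}\le K,\qquad u_{i,0}(x)\ge1/K\ \text{ for }0\le x\le g_i(0)-1\qquad(i\le N).
\end{equation}

\begin{theo}\label{T3}
Let $n\ge3$, $N\ge4$ and $\ep_1>0$. There is a nonempty open set of parameters, with $\Lambda=3$, $a_{ij}>0$ for $i\neq j$ and $|a|<\ep_1$, for which the following holds. If all invaders spread, then either $g_1,g_2,g_3$ stay at bounded distance from one another, or they pass through all six orderings infinitely often and
\begin{equation}\label{nospeed}
0<\liminf_{t\to\infty}\frac{g_i(t)}t<\limsup_{t\to\infty}\frac{g_i(t)}t,\qquad i=1,2,3.
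\end{equation}
Moreover, for each $K$ there is $R$ such that all invaders spread and the second alternative occurs whenever \eqref{DK} holds, $g_1(0)\ge R$, and $g_{i+1}(0)\ge g_i(0)+R$ for $i<n$.
\end{theo}

Thus, in the presence of a native and for small competition, \emph{spreading speeds always exist if and only if there are at most two invaders}. The only pair $(n,N)$ not decided by Theorems \ref{T2} and \ref{T3} is $n=N=3$, which we leave open.

With one native, the speed of a single invader is unique in the whole range $|a|<1$ by \cite{WND}. Our last theorem shows that this is false with two natives. In particular, the smallness assumption in Theorem \ref{T1} cannot be relaxed to $|a|<1$.

\begin{theo}\label{T4}
Let $n=1$, $N=3$, $a_{13}=a_{21}=a_{32}=\alpha$, and let the other $a_{ij}$ vanish. Let
\[
d_1=r_1=1,\qquad \gamma_1=\gamma,\qquad d_2=d_3=\tfrac2{25}\gamma^3,\qquad r_2=r_3=1/\gamma .
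\]
For every small $\gamma>0$ and every $\alpha<1$ sufficiently close to $1$, problem \eqref{P} has two spreading solutions whose fronts satisfy
\[
g_1'(t)\le0.36\,\gamma,\qquad \tilde g_1'(t)\ge0.57\,\gamma\qquad\text{for all }t>0.
\]
\end{theo}

The last two theorems come from indirect effects, which two species cannot produce. In Theorem \ref{T3}, a leading invader helps a follower by depressing their common competitor. In Theorem \ref{T4}, the invader suppresses one native and thereby releases a rare second native, which slows the front only if it can keep up with it.

Two species with two free boundaries are studied in \cite{GW,Wu,DW18,LHW,DW22}, and the result of \cite{WND} has recently been extended to a shifting climate in \cite{DLN}. For several invaders without free boundaries, see the survey \cite{LWY}. We know of no earlier theorem on precise speeds for \eqref{P} with $N\ge3$. The invariant manifold in Section 3 is constructed by the Lyapunov--Perron method \cite{He}. Reductions to ordinary differential equations are well known for distant fronts and pulses \cite{CP,Ei} and near bifurcation points \cite{CHR}. Here the fronts may cross, and the reduction captures every spreading solution. The loss of time averages in Theorem \ref{T3} resembles the May--Leonard phenomenon \cite{ML}, although our kinetic system is globally stable.

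Section 2 contains the scalar results that we need. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Preliminary results}

In this section $(d,r,\gamma)\in[\Lambda^{-1},\Lambda]^3$, and constants depend only on $\Lambda$ unless stated otherwise. Solutions of \eqref{P} are extended evenly in $x$ when convenient.

\begin{prop}[\cite{BDK,DLou}]\label{known}
Problem \eqref{sw} has exactly one solution $(c,\phi)$ with $c>0$. Moreover, $c<2\sqrt{dr}$, $\phi'>0$ on $[0,\infty)$, and $c$ is strictly increasing in $\gamma$.
\end{prop}

The orbit of $\phi$ lies on the stable manifold of the saddle $(1,0)$. Hence $\phi''/\phi'$ is bounded and, by uniqueness, $(c,\phi)\in\R\times C^1_b$ depends continuously on the parameters.

For $\beta\ge0$ and $m>\beta^2/(4d)$ we define a comparison function $\psi=\psi_{d,\beta,m}$. It vanishes for $y\le0$. It is a multiple of $e^{\beta y/2d}\sin(\sqrt{4dm-\beta^2}\,y/2d)$ up to the first maximum point $\ell$ of this function, and it equals $1$ for $y\ge\ell$. Then, in the weak sense,
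\begin{equation}\label{psi}
\psi'\ge0,\qquad d\psi''-\beta\psi'+m\psi\ge0\quad\text{in }\R .
\end{equation}

The first lemma is a version of the usual comparison argument for logistic equations.

\begin{lem}\label{anc}
Let $\beta(t)$ be bounded and $1\le b(y,t)\le2$. Let $U^-$ and $U^+$ be bounded lower and upper solutions of
\[
U_t=dU_{yy}-\beta(t)U_y+rU(1-bU),\qquad y>0,\ t\le0 .
\]
If $0\le U^-\le M_0\min\{y,1\}$ and $U^+\ge M_0^{-1}\min\{y,1\}$ for some $M_0$, then $U^-\le U^+$.
\end{lem}

\begin{proof}
Suppose that $M:=\sup U^-/U^+>1$. Then $Z=MU^+-U^-\ge0$ satisfies, for some $C>0$,
\[
Z_t-dZ_{yy}+\beta Z_y+CZ\ge rM(M-1)(U^+)^2 .
\]
Put $\zeta(y)=\int_0^y(1-s)_+^2e^{ks}ds$. For large $k$, the function $-d\zeta''+\beta\zeta'+C\zeta$ is nonpositive for $y\le1/2$ and bounded elsewhere. So a small positive multiple of $\zeta$ is a lower solution of this inequality. Since $C>0$, the maximum principle applies on $t\le0$ and gives $Z\ge\eta U^-$ for some $\eta>0$. This contradicts the definition of $M$.
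\end{proof}

Next we prove a Liouville theorem in the frame of the front, by a sliding argument.

\begin{lem}\label{liou}
Let $U\ge0$ be a bounded solution of
\[
U_t=dU_{yy}-\beta(t)U_y+rU(1-U),\quad U(0,t)=0,\quad \beta(t)=\gamma U_y(0,t)\qquad(y>0,\ t\in\R),
\]
with $\beta$ bounded. If $U\ge\theta>0$ for $y\ge L_*$, then $U\equiv\phi$.
\end{lem}

\begin{proof}
By bootstrapping parabolic estimates, all derivatives of $U$ and $\beta$ are bounded. The strong maximum principle and Hopf's lemma, applied to limits of time translates, give $U\ge\theta'\min\{y,1\}$ with $\theta'>0$.

Let $g'=\beta$, and let $u(x,t)=U(g(t)-x,t)$, extended by zero. Put $\beta_+=\sup\beta$. For $h>0$, the function $u(g(t)-y+\beta_+h,t+h)$ is a lower solution of the equation for $U$, and it vanishes at $y=0$. By Lemma \ref{anc} it lies below $U$. Letting $h\to0$, we obtain
\[
Z:=U_t+(\beta-\beta_+)U_y\le0,\qquad Z_t=dZ_{yy}-\beta Z_y+r(1-2U)Z .
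\]
Pass to a limit of time translates for which $\beta(0)=\beta_+$. For this limit $Z(0,0)=0$ and $Z_y(0,0)=\beta'(0)/\gamma=0$, so Hopf's lemma gives $Z\equiv0$ for $t\le0$. Evaluating at $y=0$ shows that $\beta=\beta_+$, and then $U_t=0$, for $t\le0$. A bounded steady state which is at least $\theta$ for large $y$ tends to $1$. Hence it solves \eqref{sw}, and $\beta_+=c$.

The same argument with the inequalities reversed gives $\inf\beta=c$. Thus $\beta\equiv c$, and Lemma \ref{anc} yields $U\equiv\phi$.
\end{proof}

We now show that each species eventually resembles a lone one.

\begin{lem}\label{enter}
For each $\rho>0$ there are $\ep,L>0$, and for each $K\ge2$ there is $T=T(K,\rho)$, with the following property. Let $|a|\le\ep$ and $u_{j,0}\le K$ for all $j$. Suppose that species $i$ satisfies \eqref{DK} and $g_i(0)\ge L$. Then for $t\ge T$,
\[
\|u_i(g_i(t)-\cdot,t)-\phi_i\|_{C^1([0,g_i(t)])}\le\rho\ \ \text{ if }i\le n,\qquad \|u_i(\cdot,t)-1\|_{C^1}\le\rho\ \ \text{ if }i>n .
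\]
In the first case we also have $g_i(T)-g_i(0)\le C(K,\rho)$.
\end{lem}

\begin{proof}
Drop the index $i$, and put $p=\sum_ja_{ij}u_j$. Comparison with the logistic ODE gives $u_j\le K$ for all $t$, and $u_j\le2$ for $t\ge T_1(K)$. So $0\le p\le K$, and $p\le2\ep$ for $t\ge T_1$. For a native, the assertion follows from the same comparison and interior estimates. Consider an invader.

\emph{Step 1. Upper bounds for the front.} Fix $t_1>0$ and let $t_0=(t_1-1)_+$. Since $g$ increases,
\[
u(x,t)\le Ke^{r(t-t_0)}\operatorname{erf}\Big(\frac{g(t_1)-x}{\sqrt{4d(t-t_0)}}\Big)\quad\text{for }x<g(t),\ t_0<t\le t_1 .
\]
Hence $g'(t)\le CK\max\{1,t^{-1/2}\}$, which proves the last assertion. For $t\ge T_1+1$ we may replace $K$ by $2$ in this bound.

Let $(\bar c,\bar\phi)$ solve \eqref{sw} with $3\gamma$ in place of $\gamma$, and choose $L_0$ with $3\bar\phi(L_0)\ge2$. The translates of $3\bar\phi(\bar ct-x)$ are upper solutions of the scalar free boundary problem satisfied by $(u,g)$. The comparison principle of \cite{DL10} gives
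\begin{equation}\label{mean}
g(t)-g(s)\le\bar c\,(t-s)+L_0\qquad(t\ge s\ge T_1).
\end{equation}

\emph{Step 2. The front has bounded width.} As $\bar c<2\sqrt{dr}$, we can choose $\beta>\bar c$ and $\theta>0$ with $\beta^2<4dr(1-3\theta)$. Let $\psi=\psi_{d,\beta,r(1-3\theta)}$, and assume that $2\ep\le\theta$ and $L\ge\ell+2$. Comparison on intervals of length $2$ gives $u(x,T_1)\ge\kappa(K)>0$ on $[0,g(0)-1]$. For $T_1\le t\le t_1$ put
\[
\zeta(t)=\max\{g(0)-1,\ g(t_1)-L_0-\beta(t_1-t)\},\qquad
\underline u=\min\{\theta,\kappa e^{r\theta(t-T_1)}\}\,\psi(\zeta(t)-x).
\]
By \eqref{psi}, $\underline u$ is a lower solution of the equation for $u$, and $\underline u_x(0,t)=0$. By \eqref{mean}, $\zeta\le g$, and $\zeta(T_1)=g(0)-1$ once $t_1$ exceeds a number depending only on $K$ and $\Lambda$. Hence $u\ge\underline u$. So there is $T_2(K)\ge T_1+1$ such that
\begin{equation}\label{width}
u(x,t)\ge\theta\qquad\text{for }0\le x\le g(t)-L_0-\ell,\quad t\ge T_2 .
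\end{equation}

\emph{Step 3. Compactness.} We claim that $\ep=1/k$, $L=k$ and $T=T_2(K)+k$ have the required property for some large $k$. Otherwise, for each large $k$, there is a solution for which the estimate fails at a time $t_k\ge T_2(K_k)+k$ and at a distance $y_k$ behind the front. We may assume that $(d,r,\gamma)$ converges. For $t\ge T_2$, the coefficients of the equation for $u(g(t)-y,t)$ are bounded independently of $k$. So the translates by $t_k$ are locally compact in $C^{1,0}$.

If $y_k$ is bounded along a subsequence, the limit equals $\phi$ by \eqref{width} and Lemma \ref{liou}. If $y_k\to\infty$, we translate in $x$ as well. The limit is then an entire solution of $u_t=du_{xx}+ru(1-u)$ with $\theta\le u\le2$, and so equals $1$. Both cases give a contradiction.
\end{proof}

Finally we linearize at the semi-wave. Let $Y=C_b([0,\infty))$, $X=\{W\in C_b^1([0,\infty)):W(0)=0\}$, and
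\[
\mathcal LW=dW''-cW'+r(1-2\phi)W,\qquad AW=\mathcal LW-\gamma W'(0)\phi',\qquad D(A)=X\cap C_b^2 .
\]

\begin{lem}\label{lin}
The operator $A$ is sectorial and invertible in $Y$, and there are $C,\delta_0>0$ with
\begin{equation}\label{semi}
\|e^{tA}f\|_X\le Ct^{-1/2}e^{-\delta_0t}\|f\|_Y\qquad(t>0).
\end{equation}
There is a positive function $\omega\in L^1(0,\infty)$, depending continuously on $(d,r,\gamma)$, such that
\begin{equation}\label{resp}
AW=r\phi P,\ \ P\in Y\quad\Longrightarrow\quad\gamma W'(0)=-\int_0^\infty\omega P\,dy .
\end{equation}
\end{lem}

\begin{proof}
The operator $A_0=d\partial_{yy}-c\partial_y-r$ on $D(A)$ is sectorial, with spectrum in $\{\operatorname{Re}\lambda\le-r\}$. (See \cite[Chapters 2 and 3]{Lu} for sectorial operators with non-dense domain.) The difference $A-A_0$ is bounded from $X$ to $Y$ and compact from $D(A)$ to $Y$. Hence $A$ is sectorial, and its spectrum in $\{\operatorname{Re}\lambda>-r\}$ consists of eigenvalues.

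Put $m=e^{-cy/d}\phi'^2$ and $\beta=\gamma W'(0)$. Since $\mathcal L\phi'=0$, integration by parts gives
\[
\beta\Big(\int_0^\infty m\,dy+\frac{d\phi'(0)}\gamma\Big)=-\int_0^\infty e^{-cy/d}\phi'\,AW\,dy .
\]
This proves \eqref{resp}, with $\omega$ a positive multiple of $e^{-cy/d}\phi\phi'$. It also shows that $AW=0$ forces $W'(0)=0$, and hence $W=0$.

Now let $AW=\lambda W$ with $\lambda\neq0$ and $\operatorname{Re}\lambda\ge0$. Then $Z=\lambda W+\beta\phi'$ solves $\mathcal LZ=\lambda Z$. So $z=Z/\phi'$ satisfies
\[
d(mz')'=\lambda mz,\qquad z(0)=\beta,\qquad z'(0)=\lambda\beta/c .
\]
Multiply by $\bar z$ and integrate. There is no contribution from infinity, because $Z$, $Z'$ and $\phi''/\phi'$ are bounded. We get
\[
\lambda\Big(\int_0^\infty m|z|^2dy+\frac dc\,m(0)|\beta|^2\Big)=-d\int_0^\infty m|z'|^2dy .
\]
Taking real parts gives $z\equiv\beta$, that is, $W=0$. The spectral bound of $A$ is therefore negative, and \eqref{semi} follows by interpolation between $Y$ and $D(A)$. The constants are uniform because $A:D(A)\to Y$ depends continuously on parameters that range over a compact set.
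\end{proof}

\section{The law of motion of the free boundaries}

We first consider \eqref{P} on the whole line, that is, for $-\infty<x<g_i(t)$ and without the condition at $x=0$. We write
\[
u_i(x,t)=(\phi_i+W_i)(g_i(t)-x,t)\quad(i\le n),\qquad u_i(x,t)=1+W_i(x,t)\quad(i>n).
\]
For an invader, let $X_i,Y_i,A_i$ be as in Lemma \ref{lin}. For a native, let $X_i=C_b^1(\R)$, $Y_i=C_b(\R)$ and $A_i=d_i\partial_{xx}-r_i$. We decrease $\delta_0$ so that \eqref{semi} holds for these operators too. Let $\|\cdot\|$ and $\|\cdot\|_Y$ be the maximum norms on $\prod X_i$ and $\prod Y_i$, and let $A=\operatorname{diag}(A_i)$. The problem becomes
\begin{equation}\label{abs}
W_t=AW+\cN(W,g),\qquad g'=\mathbf c+\cB W,
\end{equation}
where $\mathbf c=(c_1,\dots,c_n)$, $(\cB W)_i=\gamma_iW_i'(0)$, and
\begin{align*}
\cN_i&=-r_iW_i^2-\gamma_iW_i'(0)W_i'-r_i(\phi_i+W_i)P_i,& P_i(y)&=\textstyle\sum_ja_{ij}u_j(g_i-y)&&(i\le n),\\
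\cN_i&=-r_iW_i^2-r_i(1+W_i)P_i,& P_i(x)&=\textstyle\sum_ja_{ij}u_j(x)&&(i>n).
\end{align*}
If $\|W\|,\|\tilde W\|\le\rho\le1$, the corresponding densities are uniformly Lipschitz in $x$. Therefore
\begin{align}
\|\cN_i(W,g)\|_{Y_i}&\le C\Big(\|W_i\|_{X_i}^2+\sum_ja_{ij}\Big),\label{N1}\\
\|\cN(W,g)-\cN(\tilde W,\tilde g)\|_Y&\le C(\rho+|a|)\|W-\tilde W\|+C|a|\,|g-\tilde g|.\label{N2}
\end{align}
The constants depend only on $\Lambda$, and in particular not on $N$.

Let $4\sigma$ be the minimum of $c$ over $[\Lambda^{-1},\Lambda]^3$. Choose $\nu,\lambda>0$ with
\begin{equation}\label{nu}
\max\{\nu,\ 2\sigma\lambda+\Lambda\lambda^2\}<1/(4\Lambda),
\end{equation}
and put $\delta=\min\{\delta_0/2,\nu,\lambda\sigma\}$. Below we take first $\rho$ and then $\ep_0$ small, depending only on $\Lambda$. In particular $\Lambda\rho\le\sigma$ and $4\ep_0\le\rho\le1/4$.

\begin{lem}\label{mani}
For each $\xi\in\R^n$, problem \eqref{abs} has exactly one solution $(W^\xi,g^\xi)$ on $(-\infty,0]$ with $\sup_t\|W^\xi(t)\|\le\rho$ and $g^\xi(0)=\xi$. Moreover,
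\begin{equation}\label{size}
\sup_{t\le0}\|W^\xi_i(t)\|_{X_i}\le C\sum_ja_{ij},\qquad \|W^\xi(0)-W^{\tilde\xi}(0)\|\le C|a|\,|\xi-\tilde\xi| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{semi}, such solutions are the fixed points of
\begin{equation}\label{LP}
(\mathcal TW)(t)=\int_{-\infty}^te^{(t-s)A}\cN(W(s),g(s))\,ds,\qquad g(t)=\xi-\int_t^0(\mathbf c+\cB W)\,ds .
\end{equation}
The continuous functions $W$ with $\sup_t\|W(t)\|\le\rho$ form a complete space for the distance $\|W-\tilde W\|_\delta=\sup_{t\le0}e^{\delta t}\|W(t)-\tilde W(t)\|$. By \eqref{N1}, $\mathcal T$ maps this space into itself. For two pairs $(W,\xi)$ and $(\tilde W,\tilde\xi)$ we have
\[
|g(t)-\tilde g(t)|\le|\xi-\tilde\xi|+C\delta^{-1}e^{-\delta t}\|W-\tilde W\|_\delta .
\]
Since $\delta\le\delta_0/2$, \eqref{semi} and \eqref{N2} give
\[
\|\mathcal TW-\mathcal T\tilde W\|_\delta\le C(\rho+|a|)\|W-\tilde W\|_\delta+C|a|\,|\xi-\tilde\xi| .
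\]
For small $\rho$ and $\ep_0$, this proves existence, uniqueness and the second estimate. The first estimate follows from \eqref{N1} by absorbing the quadratic term.
\end{proof}

We define $V(\xi)=\mathbf c+\cB W^\xi(0)$, and let $\cU(\xi)$ be the vector of densities of this solution at $t=0$. By uniqueness, $V$ and $\cU$ behave under translations as stated in Theorem \ref{T1}. By \eqref{size}, they are Lipschitz, $|V_i-c_i|\le C_0|a|$, and we may assume that $\operatorname{Lip}V\le\delta/2$.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that all invaders spread. After a shift of time, Lemma \ref{enter} applies to every species, with $\rho/2$ in place of $\rho$. Below, $T$ and $C$ may depend on the number $K$ in that lemma, and $T$ is increased as needed.

\emph{Step 1. The wake.} For large $t$ we have $g_i'\ge3\sigma$. Hence $1/2\le u_i\le2$ for $|x|\le2\sigma t$ and $t\ge T$. In this region $z=u-u^*$ solves
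\[
\partial_tz_i-d_i\partial_{xx}z_i=-r_iu_i\Big(z_i+\sum_ja_{ij}z_j\Big).
\]
Let $b=2e^{-\nu(t-T)}+4e^{-2\lambda\sigma t}\cosh\lambda x$. Then $|z|<b$ on the parabolic boundary, and $b_t-d_ib_{xx}>-b/(4\Lambda)$ by \eqref{nu}. At a first point where $\pm z_i=b$ we would have
\[
\pm(\partial_t-d_i\partial_{xx})z_i\le-r_iu_i(1-|a|)b\le-b/(4\Lambda),
\]
which is impossible. So $|z|<b$ throughout, and interior estimates give
\begin{equation}\label{wake}
|u-u^*|+|u_x|\le Ce^{-\delta t}\qquad\text{for }0\le x\le\sigma t,\ t\ge T.
\end{equation}

\emph{Step 2. Approach to the manifold.} Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put $\hat u=u^*+\chi(x-\sigma t)(u-u^*)$, and let $W$ correspond to $(\hat u,g)$. By \eqref{wake} and $|u^*-\mathbf 1|\le|a|$, we have $\|W(t)\|\le\rho$ for $t\ge T$. Moreover, $(W,g)$ solves \eqref{abs} with an extra term of $Y$-norm at most $Ce^{-\delta t}$ in the first equation.

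Fix $t_1\ge T$, and let $(\tilde W,\tilde g)(t)=(W^{g(t_1)},g^{g(t_1)})(t-t_1)$. Put
\[
\Delta=\sup_{T\le t\le t_1}e^{\delta t}\|W(t)-\tilde W(t)\| .
\]
Since $g(t_1)=\tilde g(t_1)$, we have $|g(t)-\tilde g(t)|\le\Lambda\delta^{-1}\Delta e^{-\delta t}$ on $[T,t_1]$. For $t\le T+1$ we use the bound $\|W-\tilde W\|\le2\rho$. For later times we use Duhamel's formula from time $T$, with \eqref{semi} and \eqref{N2}. This gives
\[
\Delta\le C+C_1(\rho+|a|)\Delta ,
\]
where $C_1$ depends only on $\Lambda$ and $C$ is independent of $t_1$. For small $\rho$ and $\ep_0$ we get $\Delta\le2C$. Evaluating at $t_1$, and renaming it $t$, we find
\begin{equation}\label{approx}
|g'(t)-V(g(t))|+\|u(\cdot,t)-\cU(g(t))\|_{L^\infty(0,\infty)}\le Ce^{-\delta t}\qquad(t\ge T).
\end{equation}

\emph{Step 3. Asymptotic phase.} By \eqref{approx} and $\operatorname{Lip}V\le\delta/2$, the map
\[
\zeta\longmapsto\int_t^\infty\big[g'(s)-V(g(s)+\zeta(s))\big]\,ds
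\]
is a contraction for the norm $\sup_{t\ge T}e^{\delta t}|\zeta(t)|$. If $\zeta$ is its fixed point, then $\xi=g+\zeta$ solves $\xi'=V(\xi)$ and extends to all $t\in\R$. Now \eqref{track} follows from \eqref{approx}.

If some invaders do not spread, they vanish for $x\ge G$, for some constant $G$. Lemma \ref{enter} still applies to all the other species. We carry out Step 1 for these on $G\le x\le2\sigma t$, with $2e^{-\lambda(x-G)}$ added to $b$. This gives \eqref{wake} for $\sigma t-1\le x\le\sigma t$, which is all that is needed for the estimates on $g$ and $g'$.
\end{proof}

No shift of time is needed if \eqref{DK} holds and $g_i(0)\ge L$ for all $i$. In that case all invaders spread, and the constants above depend only on $K$ and $\Lambda$. Since $V$ is bounded, the last assertion of Lemma \ref{enter} then gives
\begin{equation}\label{init}
|\xi(0)-g(0)|\le C(K,\Lambda).
\end{equation}

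The next lemma describes $V$ when some fronts are far apart.

\begin{lem}\label{loc}
Fix $i\le n$, and suppose that $\xi_j^k-\xi_i^k\to\zeta_j\in[-\infty,\infty]$ for each $j\le n$. Delete the invaders with $\zeta_j=-\infty$, and regard those with $\zeta_j=\infty$ as natives. Then $V_i(\xi^k)$ tends to the $i$-th component of the field of this reduced community, evaluated at the finite $\zeta_j$.
\end{lem}

\begin{proof}
Translate so that $\xi_i^k=0$. The front velocities are bounded, so a front with $\zeta_j=\pm\infty$ tends to $\pm\infty$ locally uniformly in $t$. By parabolic estimates, a subsequence of the solutions in Lemma \ref{mani} converges locally, together with the front velocities, to a solution for the reduced community on $(-\infty,0]$. Since $(\phi_j,\phi_j')\to(1,0)$ at infinity, the limit satisfies $\|W\|\le\rho$. The uniqueness in Lemma \ref{mani} identifies it.
\end{proof}

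\begin{proof}[Proof of Theorem \ref{T2}]
(i) By translation invariance, $V$ is a constant $c^0>0$. By uniqueness, the solution in Lemma \ref{mani} has densities $\cU(g^\xi(t))$ at every time $t\le0$. It is therefore a semi-wave, with profile $\Phi(y)=\cU(0)(-y)$ and speed $c^0$. Now apply \eqref{track}.

(ii), (iii) An invader that does not spread has speed zero, so by Theorem \ref{T1} we may assume that all invaders spread. If $n=2$, then $\xi_1-\xi_2$ solves an autonomous scalar equation, and so is monotone. In case (iii), each difference $\xi_i-\xi_j$ is monotone because $|V_i-c_i|\le C_0|a|$. In both cases the differences converge in $[-\infty,\infty]$. By Lemma \ref{loc}, $\xi_i'(t)$ converges, and hence so does $g_i(t)/t$.
\end{proof}

\section{Nonexistence of spreading speeds}

In this section we prove Theorem \ref{T3}. Indices $i,i+1,i+2$ of the first three invaders are taken modulo $3$. We start from the following parameters. Let $d_j=r_j=1$ for all $j$. Let $\gamma_j=1$ for the invaders, except that $\gamma_N=2$ if $n=N$. For a large $B$ and a small $\ep$, put
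\begin{equation}\label{coef}
a_{Ni}=\ep,\qquad a_{iN}=\ep^2,\qquad a_{i,i+1}=B\ep^3\qquad(i=1,2,3),
\end{equation}
and let the other coefficients vanish.

Let $c,\phi,\omega$ correspond to $(d,r,\gamma)=(1,1,1)$, and extend $\phi$ by zero. Let $\Psi$ be the bounded solution of $-\Psi''+c\Psi'+\Psi=\phi$ on $\R$. It is the convolution of $\phi$ with a positive kernel of mass one. With $\kappa=\int_0^\infty\omega$, define
\[
F(s)=\frac1\kappa\int_0^\infty\omega(y)\phi(y+s)\,dy,\qquad H(s)=\frac1\kappa\int_0^\infty\omega(y)\Psi(y+s)\,dy .
\]
Both functions increase strictly on $\R$ from $0$ to $1$.

\begin{lem}\label{expand}
Fix $B$, and suppose that species $N$ is a native. As $\ep\to0$, uniformly in $\xi$,
\[
V_i(\xi)=c-\kappa\ep^2+\kappa\ep^3\Big(\sum_{j=1}^3H(\xi_j-\xi_i)-BF(\xi_{i+1}-\xi_i)\Big)+O(\ep^4),\qquad i=1,2,3 .
\]
This remains true if each $a_{jk}$, $j\ne k$, is increased by less than $\ep^4$, and the $d_j,r_j,\gamma_j$ vary in a sufficiently small neighbourhood, depending on $\ep$, of the values above.
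\end{lem}

\begin{proof}
Consider the solution of Lemma \ref{mani}, and write $\langle t\rangle=1+|t|$. By \eqref{size}, $W_N=O(\ep)$, and $W_j=O(\ep^2)$ for $j\le3$. Hence, for $j\le3$,
\[
g_j(t)=\xi_j+ct+O(\ep^2\langle t\rangle),\qquad u_j(x,t)=\phi(\xi_j+ct-x)+O(\ep^2\langle t\rangle).
\]
It follows that $\cN_N=-\ep\sum_{j\le3}\phi(\xi_j+ct-x)+O(\ep^2\langle t\rangle)$. By \eqref{LP} and \eqref{semi},
\[
u_N(x,t)=1-\ep\sum_{j\le3}\Psi(\xi_j+ct-x)+O(\ep^2\langle t\rangle).
\]
Consequently, for $i\le3$, we have $\cN_i=-\phi P_i^0+O(\ep^4\langle t\rangle)$, where
\[
P_i^0(y)=\ep^2-\ep^3\sum_{j\le3}\Psi(y+\xi_j-\xi_i)+B\ep^3\phi(y+\xi_{i+1}-\xi_i).
\]
Using \eqref{LP} again, we get $W_i(0)=A_i^{-1}(\phi P_i^0)+O(\ep^4)$ in $X_i$. The formula now follows from \eqref{resp}.

Changes of size $\ep^4$ in the coefficients are absorbed in the error terms. After a change of $d_j,r_j,\gamma_j$, the same calculation holds with the $c,\phi,\omega,\Psi$ of the species concerned. These depend continuously on the parameters, $\phi$ and $\Psi$ in $L^\infty$ and $\omega$ in $L^1$. So the changes can be kept below $\ep^4$.
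\end{proof}

We next study the reduced dynamics. Put $h_0=H(1)-H(-1)\in(0,1)$, and fix $B$ so large that
\begin{equation}\label{B}
B\min\{F(-1),1-F(1)\}\ge2,\qquad Bf_0\ge22,
\end{equation}
where $f_0=\min\{F(\frac12)-F(0),\,F(0)-F(-\frac12)\}$.

\begin{lem}\label{ode}
Let $z_1,z_2,z_3\in C^1([\tau_0,\infty))$ satisfy
\begin{equation}\label{red}
\Big|\dot z_i-\sum_{j\ne i}H(z_j-z_i)+BF(z_{i+1}-z_i)\Big|\le\frac{h_0}8 .
\end{equation}
Suppose that $\max_{i,j}|z_i-z_j|\ge2$ at some time. Then the $z_i$ pass through all six orderings infinitely often, with gaps that become arbitrarily large in each ordering, and no quotient $z_i(\tau)/\tau$ converges.
\end{lem}

\begin{proof}
Put $s_i=z_{i+1}-z_i$, so that $\sum s_i=0$. Let $\Delta=\max|s_i|$ and $S=(\sum s_i^2)^{1/2}$.

\emph{Step 1. The fronts separate linearly.} By \eqref{red}, $|\dot s_i-B(F(s_i)-F(s_{i+1}))|\le3$. Hence $S\dot S\ge B\Sigma-9\Delta$, where
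\[
\Sigma=\sum_iF(s_i)(s_i-s_{i-1})=\sum_i\int_{s_{i-1}}^{s_i}\big(F(s_i)-F(s)\big)\,ds .
\]
Each of the last three integrals is nonnegative. One of them joins $\max s_i\ge\Delta/2$ to $\min s_i\le-\Delta/2$, in one direction or the other. If $\Delta\ge1$, it is at least $f_0\Delta/2$. By \eqref{B} we then have $S\dot S\ge2\Delta\ge S$. Thus $\dot S\ge1$ whenever $S\ge2$, and so $\Delta\ge\tau/2$ for large $\tau$.

\emph{Step 2. Passing rules.} Let $h(s)=H(-s)-H(s)$. Then $|h|\le1$, $h\ge h_0$ on $(-\infty,-1]$, and $h\le-h_0$ on $[1,\infty)$. By \eqref{B},
\[
h(s)+BF(s)\ge h_0,\qquad h(s)-B(1-F(s))\le-h_0\qquad\text{for all }s\in\R .
\]
Choose $R_1$ so that $F$ and $H$ are within $h_0/(4B+8)$ of their limits for $|s|\ge R_1$. If $z_{i+2}$ is at least $R_1$ behind both $z_i$ and $z_{i+1}$, then $\dot s_i$ differs from $h(s_i)+BF(s_i)$ by at most $h_0/2$. If it is at least $R_1$ ahead of both, the same holds with $h(s_i)-B(1-F(s_i))$. Hence
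\begin{equation}\label{pass}
\dot s_i\ge h_0/2\ \text{ in the first case},\qquad \dot s_i\le-h_0/2\ \text{ in the second case}.
\end{equation}

\emph{Step 3. Rotation.} We list orderings with the leader first. Each has two gaps, whose sum is $\Delta$. In an ordering $(i+1,i,i+2)$, call the front gap \emph{opening} and the rear gap \emph{closing}. In an ordering $(i,i+1,i+2)$, use the opposite names. By \eqref{pass}, the opening gap grows at rate at least $h_0/2$ while the closing gap is at least $R_1$. Likewise, the closing gap shrinks at rate at least $h_0/2$ while the opening gap is at least $R_1$.

Take $\tau$ so large that $\Delta>2R_1$ from then on. Within time $2R_1/h_0$ the opening gap reaches $R_1$, and it does not fall below $R_1$ during the stay in this ordering. The closing gap therefore reaches zero in finite time. By \eqref{pass} the two fronts cross, and their gap is the opening gap of the new ordering. So the orderings follow the cycle
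\[
123\to213\to231\to321\to312\to132\to123 .
\]

When an ordering is entered at a large time $\tau_k$, its closing gap equals $\Delta\ge\tau_k/2$. As the velocities are bounded, there is a fixed $\eta>0$ such that both gaps exceed $R_1$ on $[\tau_k+2R_1/h_0,(1+\eta)\tau_k]$. On such an interval, \eqref{red} gives $\dot z_i\ge-1/2$ if $i$ is the leader, and $\dot z_i\le3/2-B<-2$ if the ordering is $(i+1,i,i+2)$. Both cases occur infinitely often. If $z_i(\tau)/\tau$ converged, the mean velocities over these intervals would converge to the same limit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\ep$ so small that $|a|<\min\{\ep_0,\ep_1\}$ and the error in Lemma \ref{expand} is at most $\kappa\ep^3h_0/16$, throughout the open set of parameters in that lemma. Given a solution in which all invaders spread, let $\xi$ be as in Theorem \ref{T1}, and put
\[
\tau=\kappa\ep^3t,\qquad z_i=\xi_i-\big(c-\kappa\ep^2+\kappa\ep^3H(0)\big)t .
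\]
If $n<N$, then \eqref{red} holds for $\tau\ge0$.

If $n=N$, then $c_N>c$ by Proposition \ref{known}. For small $\ep$, the difference $\xi_N-\xi_i$ therefore increases to infinity for each $i\le3$. Apply Lemma \ref{loc} both to our community and to the one in which species $N$ is a native. It shows that the $i$-th components of the two fields differ by a quantity that tends to zero as $\xi_N-\xi_i\to\infty$, uniformly in the other variables. So \eqref{red} holds as soon as $\xi_N-\max_{i\le3}\xi_i$ is sufficiently large.

In both cases, Lemma \ref{ode} and \eqref{track} give the stated alternatives. The first inequality in \eqref{nospeed} follows from $V_i\ge3\sigma$. Finally, let the initial data be as in the last assertion, with $R$ large in terms of $K$. Then all invaders spread. By \eqref{init}, inequality \eqref{red} holds from $\tau=0$ on, and $|z_2(0)-z_1(0)|\ge2$. Hence the second alternative occurs.
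\end{proof}

\section{Two spreading rates for a single invader}

In this section we prove Theorem \ref{T4}. With $D=2/25$, the equations are
\begin{equation}\label{cyc}
\begin{cases}
u_t=u_{xx}+u(1-u-\alpha w),\qquad g'=-\gamma u_x(g(t),t),\\
\gamma v_t=D\gamma^4v_{xx}+v(1-v-\alpha u),\\
\gamma w_t=D\gamma^4w_{xx}+w(1-w-\alpha v).
\end{cases}
\end{equation}
We write $y=g(t)-x$ and $U(y,t)=u(x,t)$, so that $U_t=U_{yy}-g'U_y+U(1-U-\alpha w)$. Our initial data satisfy $v_0,w_0\le1$, and hence $v,w\le1$.

\begin{lem}\label{fast}
For small $\gamma$, and $\alpha<1$ sufficiently close to $1$, there is a solution with $g'>0.57\gamma$ for all $t$.
\end{lem}

\begin{proof}
Let $q_1=0.57$, so that $1.01\cdot4D<q_1^2<1/3$. Let $\Theta_1$ be the increasing solution of $\Theta_1''+\Theta_1(1-\Theta_1)=0$ with $\Theta_1(0)=0$ and $\Theta_1(\infty)=1$. It has $\Theta_1'(0)^2=1/3$. Since $q_1^2<1/3$, for small $\eta>0$ the solution of
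\[
\underline U''-\eta|\underline U'|+\underline U(1-\eta-\underline U)=0,\qquad\underline U(0)=0,\quad\underline U'(0)=q_1
\]
returns to zero at a first point $L_1>0$. Independently of $\gamma$, fix $g(0)>L_1$ and $u_0$ such that $U(\cdot,0)\ge\underline U$ on $[0,L_1]$ and $U_y(0,0)>q_1$. Let $v_0\equiv1$ and $w_0\equiv\mu:=1-\alpha$. For some fixed $M\ge1$ we have $U\le M\Theta_1$ initially, and hence for all time. Thus $g'\le M\gamma\le\eta$ for small $\gamma$.

Suppose that $t_*$ is a first time with $g'(t_*)=q_1\gamma$. Put $E=\exp(q_1y/(2D\gamma^2))$. For $t\le t_*$,
\[
\gamma E_t-D\gamma^4E_{xx}\ge\frac{q_1^2}{4D}E\ge1.01E .
\]
Ahead of the front, $1-v$ is a lower solution of $\gamma z_t=D\gamma^4z_{xx}$. So $1-v\le\min\{1,E\}$ everywhere. The function $\overline w=\mu(1+100E)$ therefore satisfies
\[
\overline w(1-\overline w-\alpha v)\le\overline w\min\{1,E\}\le101\mu E\le\gamma\overline w_t-D\gamma^4\overline w_{xx},\qquad \overline w_x(0,t)<0 .
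\]
Hence $w\le\overline w$. If $\mu$ is small in terms of $\gamma$, this gives $w\le\eta$ for $y\le L_1$. Then $\underline U$ is a lower solution on $[0,L_1]\times[0,t_*]$, and Hopf's lemma yields $U_y(0,t_*)>q_1$. This is a contradiction.
\end{proof}

For the slow solution we need the profile of $u$ when $w$ occupies exactly the region $u>2/5$. Take the increasing solution of $\Theta''+\Theta(1-2\Theta)=0$ that tends to $1/2$, and follow it backwards to the value $2/5$. Continue it backwards as a $C^1$ solution of $\Theta''+\Theta(1-\Theta)=0$ until it vanishes. After a translation, we obtain $y_0>0$ and an increasing function $\Theta$ with
\[
\Theta''+\Theta(1-b_0\Theta)=0,\qquad b_0=1+\mathbf 1_{\{y>y_0\}},\qquad\Theta(0)=0,\quad\Theta(y_0)=\tfrac25,\quad\Theta(\infty)=\tfrac12 .
\]
The first integrals give
\[
\Theta'(0)^2=2\int_0^{2/5}s(1-s)\,ds+2\int_{2/5}^{1/2}s(1-2s)\,ds=0.126 .
\]

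\begin{lem}\label{slow}
For small $\gamma$ and $1-\gamma\le\alpha<1$, there is a spreading solution with $g'<0.36\gamma$ for all $t$.
\end{lem}

\begin{proof}
Let $q=\sqrt{0.127}<0.36$ and $m=0.398$, so that $q^2<4Dm$. Let $\psi=\psi_{D,q,m}$, with maximum first attained at $\ell$, and let $\psi_1=\psi_{1,1/2,1/4}$. Fix $\theta\in(0,1/8]$ with $2\theta\psi_1\le\Theta$, and put
\[
\eta=\min\{10^{-3},\ \theta\psi_1(y_0)/2\},\qquad\underline w=\eta\,\psi\big((y-y_0)/\gamma^2\big).
\]

We choose $g(0)=1/\gamma$ and admissible initial functions as follows, with $o(1)$ referring to $\gamma\to0$.
\begin{itemize}
\item $u_0$ is nonincreasing and bounded in $C^2$, and $U(\cdot,0)=\Theta+o(1)$ in $C^1$.
\item $v_0$ is nondecreasing, and $v_0=1-u_0+o(1)$.
\item $w_0$ is nonincreasing, $w_0=u_0$ for $y\ge y_0$, $w_0=\gamma$ for $y\le y_0-\gamma$, and $|w_0'|\le C/\gamma$.
\end{itemize}
We claim that for small $\gamma$ the inequalities
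\begin{equation}\label{H}
g'<q\gamma,\qquad u<3/4,\qquad w>\underline w
\end{equation}
hold for all time. They hold at $t=0$. Suppose that, along a sequence $\gamma\to0$, one of them first fails at a time $t_*$. All statements below concern $0\le t\le t_*$ and are uniform there. By parabolic estimates, $U$ and $U_y$ are uniformly H\"older continuous.

\emph{Step 1. The natives are in local equilibrium.} In the variables $x/\gamma^2$ and $t/\gamma$, the last two equations of \eqref{cyc} are logistic equations with diffusion rate $D$. The oscillation of $u$ on bounded sets in these variables is $o(1)$. We use the following fact: a bounded solution of $z_t=Dz_{xx}+z(k-z)$ on $\R\times(-\infty,0]$, with $k\ge0$ constant, satisfies $z\le k$, and equals $k$ if its infimum is positive. When $t/\gamma$ stays bounded, we use the initial conditions instead.

Since $u\le3/4$, we have $v\ge1/5$. Taking limits in the rescaled variables, first for $v$ and then for $w$, gives
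\begin{equation}\label{eq}
v=1-u+o(1),\qquad w\le u+o(1),\qquad w=u+o(1)\ \text{ for }y\ge y_0+\varsigma ,
\end{equation}
for each fixed $\varsigma>0$. The last relation uses $w\ge\underline w$. In particular, $u_t\ge u_{xx}+u(\frac12-2u)$. By \eqref{psi} and comparison,
\begin{equation}\label{crude}
U\ge\theta\psi_1 .
\end{equation}

Also, $w$ persists wherever it has arrived. For fixed $\varsigma,\eta'>0$,
\begin{equation}\label{pers}
g(t)-x\ge\varsigma,\ \ w(x,t)\ge\eta'\quad\Longrightarrow\quad w(x,t')=u(x,t')+o(1)\ \text{ for }t'\ge t+\varsigma .
\end{equation}
Indeed, in the rescaled variables $w(\cdot,t)$ is uniformly Lipschitz. By \eqref{eq} and \eqref{crude}, its growth rate $1-\alpha v$ has a fixed positive lower bound on $[x-\varsigma/2,x+\varsigma/2]$ at all later times. Compare with the logistic equation on a large rescaled interval with zero boundary values. For times beyond $t+\varsigma/2$ and small $\gamma$, this gives a fixed positive lower bound for $w$ on any prescribed rescaled neighbourhood of $x$. The limiting argument above then proves \eqref{pers}.

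\emph{Step 2. Limit profiles.} Let $t_\gamma\le t_*$. Along a subsequence, $U(y,t_\gamma+t)$ and its $y$-derivative converge locally uniformly. The limit $\hat U$ is defined either for all $t\le0$, or for $-t_0\le t\le0$ with $\hat U(\cdot,-t_0)=\Theta$ (possibly $t_0=0$). Since $g'\to0$,
\[
\hat U_t=\hat U_{yy}+\hat U(1-b\hat U),
\]
where $b-1$ is a weak limit of $w/u$. By \eqref{eq}, $b_0\le b\le2$. By \eqref{pers} and \eqref{crude}, $b$ is nondecreasing in $t$.

Thus $\Theta$ is an upper solution, and $\hat U(y,t+h)$ is a lower solution for each $h>0$. Lemma \ref{anc}, or the ordinary comparison principle if $t_0$ is finite, gives $\hat U\le\Theta<1/2$ and $\hat U_t\le0$. Hence $\hat U_{yy}\le-\hat U(1-2\hat U)<0$. A positive, strictly concave function on a half-line is increasing, so $\hat U_y>0$.

Since $t_\gamma$ was arbitrary, we conclude that
\begin{equation}\label{mono}
g'\le\gamma(\Theta'(0)+o(1)),\qquad U_y\ge\theta_1>0\ \text{ for }0\le y\le y_0+1 ,
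\end{equation}
with $\theta_1$ independent of $\gamma$. Limits at points with $y\to\infty$ solve $u_t=u_{xx}+u(1-2u)$ and are at most $1/2$, so also $u\le1/2+o(1)$. Therefore it is the third inequality in \eqref{H} that fails at $t_*$.

\emph{Step 3. Monotonicity of $w$.} Fix $\varsigma>0$, let $h\ge\varsigma$, and let $\Omega=\{x\ge g(t)-y_0-1\}$. By \eqref{mono}, $u(x+h,t)\le u(x,t)$ in $\Omega$, and on the lateral boundary of $\Omega$ the difference is bounded away from zero. On this boundary, \eqref{eq} gives $v(x+h,t)>v(x,t)$ and $w(x+h,t)<w(x,t)$ for small $\gamma$. The initial functions are monotone. Applying the scalar comparison principle first to $v$ and then to $w$, we get
\begin{equation}\label{wmono}
w(x+h,t)\le w(x,t)\qquad\text{in }\Omega,\ \text{ for all }h\ge\varsigma .
\end{equation}

\emph{Step 4. The touching point.} Let $w=\underline w$ at $(x_*,t_*)$. Since $w>0$, we have $y_*:=g(t_*)-x_*>y_0$. If $y_*\ge y_0+\ell\gamma^2$, then $w_t\le0\le w_{xx}$ at this point, so $1-\alpha v\le\eta$. This contradicts $1-\alpha v=u+o(1)\ge2\eta+o(1)$.

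Hence $y_*<y_0+\ell\gamma^2$. By \eqref{psi} and $g'\le q\gamma$, at the touching point we have
\[
\gamma w_t-D\gamma^4w_{xx}\le\gamma\underline w_t-D\gamma^4\underline w_{xx}\le mw .
\]
So $1-\alpha v\le m+\eta$ there, and therefore
\begin{equation}\label{contra}
U(y_0,t_*)\le0.399+o(1).
\end{equation}

On the other hand, $w(x_*,t_*)\le\eta\le u(x_*,t_*)/2$. By \eqref{pers}, $w(x_*,t)=o(1)$ whenever $\varsigma\le t_*-t\le1/\varsigma$. By \eqref{wmono}, $w(x,t)=o(1)$ at these times for all $x\ge x_*+\varsigma$. Since $\varsigma$ is arbitrary, the limit in Step 2 with $t_\gamma=t_*$ has $b=b_0$. By Lemma \ref{anc}, or by uniqueness for the initial value problem, $\hat U\equiv\Theta$. Thus $U(y_0,t_*)\to2/5$, contradicting \eqref{contra}.

This proves \eqref{H} for all time. Then \eqref{crude} also holds for all time. It gives $g'\ge\gamma\theta\psi_1'(0+)>0$, so the invader spreads.
\end{proof}

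Lemmas \ref{fast} and \ref{slow} together prove Theorem \ref{T4}.

\end{document}
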